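\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\V}{{\bf V}}
\newcommand{\W}{{\bf W}}
\newcommand{\A}{{\cal A}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Edges of the Mean Field Plateau in the Fractional Quantum Hall Effect
at $\nu=1/(2k+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the range $\mu_-<\mu<\mu_+$ of the chemical potential over which
the uniform state at $\nu=1/n$ is the absolute minimum of the Chern--Simons
Landau--Ginzburg energy. No restriction is placed on the number or shape of
the competing vortices, and the bounds are independent of the area. Let
$\mu_0$ be the chemical potential at which the uniform state minimizes the
potential, let $\omega_c$ be the cyclotron frequency and let
$\gamma=\mu_0/\omega_c$. For $\gamma\le1$ we prove that $\mu_-=\mu_0/2$
exactly and that the density drops there to zero. For $\gamma<1$ we prove
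that every localized solution binds to its mirror image. Thus antivortices,
which have been thought to repel, form bound pairs, and neither edge is given
by the energy of any finite cluster. For $\gamma\ge1$ we show that
$\mu_\pm=\mu_0\pm\frac12\omega_c(\ln\gamma+O(1))$. For every $\gamma$ the
plateau has an explicit minimum width and survives any sufficiently weak
impurity potential.
\end{abstract}

\maketitle

One of the standard routes to the Fractional Quantum Hall Effect is the
Chern--Simons Landau--Ginzburg (CSLG) theory \cite{cslg}, in which every
electron is traded for a boson carrying an odd number $n$ of quanta of a
statistical magnetic flux. At the filling fraction
\begin{equation}
 \nu=\frac{2\pi\rho}{eB}=\frac1n
\end{equation}
this flux compensates the applied field $B$ and the bosons form a uniform
condensate. Vortices remove charge from the condensate and antivortices add
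charge to it. The condensate should be incompressible, so that it remains the
ground state over an interval $\mu_-<\mu<\mu_+$ of the chemical potential.
We call this interval the plateau.

Curnoe and Weiss \cite{cw} studied the plateau for a contact interaction.
They observed that the Mean Field solutions do not depend on $\mu$, and they
estimated $\mu_\pm$ as the points at which one radially symmetric antivortex
or vortex costs no energy. Beyond these points they expected a condensate of
such objects. Leinaas and Viefers \cite{lv} use the same formula. The model
has a self--dual coupling \cite{ehi} below which vortices are found
numerically to attract \cite{taf}, and Parameswaran {\it et al.}
\cite{typ} argued, by perturbing about this coupling, that the attraction
leads to phase separation. Antivortices have been taken to repel. This is
stated for all couplings in Ref.~\cite{lv}. In Ref.~\cite{typ} it is assumed
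at the self--dual point and argued to persist below it, giving a
``Type I--II'' liquid. Binding due to oscillating profiles has, however, been
seen numerically in a related Chern--Simons model \cite{leask} and for
Laughlin quasiholes \cite{li}. Among rigorous results, Rajaratnam and Sigal
\cite{rs} constructed vortex lattice solutions, and Murakami \cite{mur}
showed that in an ordinary superconductor the radial vortex has the least
energy among configurations of unit winding number.

To locate the plateau one must compare the uniform state with {\bf all}
configurations, including those in which the number of vortices grows with
the area. This paper makes that comparison and obtains four results. We first
find the lower edge exactly for all couplings up to the self--dual one. We
then show that below the self--dual coupling the single vortex formula also
fails at the upper edge, and that no finite cluster repairs it. Next we
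determine both edges at strong coupling, up to a bounded error. Finally we
show that the plateau survives impurities. All statements concern the Mean
Field energy at a fixed value of $n$.

The static solutions of the model of Ref.~\cite{cw} are the extrema of
\begin{equation}
 H=\int d^2x\left[\frac1{2m}|D\psi|^2-\mu|\psi|^2
   +\frac\lambda2|\psi|^4\right],\qquad
 \nabla\times\A=eB-2\pi n|\psi|^2 .
\end{equation}
Here $\lambda>0$, $D=\nabla-i\A$, and $\A$ is the applied gauge potential
minus the statistical one. Define
\begin{equation}
 \rho_0=\frac{eB}{2\pi n},\quad \mu_0=\lambda\rho_0,\quad
 \omega_c=\frac{eB}m,\quad
 \gamma=\frac{\mu_0}{\omega_c}=\frac{m\lambda}{2\pi n},\quad
 t=\frac{2(\mu-\mu_0)}{\omega_c}.
\end{equation}
The self--dual coupling is $\gamma=1$. From now on we measure lengths in
units of $(eB)^{-1/2}$, densities in units of $\rho_0$ and $H$ in units of
$\rho_0/2m$. We write $f=|\psi|$, $\rho=f^2$ and $w=1-\rho$. The constraint
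becomes $\nabla\times\A=w$, and the energy relative to the uniform state is
\begin{equation}
 \Omega_t=F+2\pi t\,d,\qquad
 F=\int\left(|D\psi|^2+\gamma w^2\right),\qquad
 d=\frac1{2\pi}\int w .
 \label{omega}
\end{equation}

We work on a square torus of side $L$ with quantized applied flux, so that
$L^2/2\pi$ is an integer. A configuration is any pair $(\psi,\A)$ which has
locally square integrable first derivatives, is periodic up to gauge
transformations and obeys the constraint. Its degree $d$ is an integer,
positive for vortices. Let
\begin{equation}
 t_-=\inf_{d>0}\frac F{2\pi d},\qquad
 t_+=\inf_{d<0}\frac F{2\pi|d|},\qquad
 \mu_\pm=\mu_0\pm\frac{\omega_c}2\,t_\pm ,
 \label{edges}
\end{equation}
where the infima run over all configurations on all such tori. These are the
true edges of the plateau. For $-t_-<t<t_+$ the uniform state is, up to
gauge, the unique minimum on every torus. For $t$ outside $[-t_-,t_+]$ some
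configuration has $\Omega_t<0$, and repeating it periodically gives a
negative energy proportional to the area. Since $\Omega_t\ge2\pi td$, the
mean density of the ground state then differs from $1$ by an amount which
does not vanish with increasing area. If $\epsilon_d$ is the least value of
$F$ among radially symmetric configurations of degree $d$ in the plane, the
estimate of Refs.~\cite{cw,lv} reads $t_\pm=\epsilon_{\mp1}/2\pi$.

Our {\bf first result} is that
\begin{equation}
 t_+\ge1\ \ \mbox{for all }\gamma,\qquad
 t_-=\gamma\ \ \mbox{for }\gamma\le1,\qquad
 1\le t_-<\gamma\ \ \mbox{for }\gamma>1 .
 \label{first}
\end{equation}
{\it Thus $\mu_-=\mu_0/2$ if and only if $\gamma\le1$. In that case the
ground state for $\mu<\mu_0/2$ is $\psi=0$.}

To prove this we use Bogomol'nyi's identity \cite{bog}. Let
\begin{equation}
 {\bf j}=\im(\bar\psi D\psi),\qquad
 Q=2\,\im(\overline{D_1\psi}\,D_2\psi).
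\end{equation}
Then $|D\psi|^2\mp Q=|(D_1\pm iD_2)\psi|^2$, so that $|Q|\le|D\psi|^2$. From
$[D_1,D_2]=-iw$ we have $\nabla\times{\bf j}=Q-\rho w$. It follows that
$2\pi d=\int(Q+w^2)$, and therefore
\begin{equation}
 \Omega_t=\int\left[|D\psi|^2+tQ+(\gamma+t)w^2\right]
 \ge\int\left[(1-|t|)|D\psi|^2+(\gamma+t)w^2\right].
 \label{bound}
\end{equation}
This gives $t_+\ge1$ and $t_-\ge\min(1,\gamma)$. The empty state $\psi=0$ has
$F=2\pi\gamma d$, so $t_-\le\gamma$. If $\gamma\le1$ and $t<-\gamma$ then
$\Omega_t=\Omega_{-\gamma}+(t+\gamma)\int w\ge(t+\gamma)L^2$, with equality
just for $\psi=0$. Finally, whenever $0<2\pi d<L^2$ there is a configuration
of degree $d$ with $(D_1+iD_2)\psi=0$ \cite{brad}. It has
$\Omega_{-\gamma}=(1-\gamma)\int|D\psi|^2$, which is negative for $\gamma>1$.
This establishes Eq.~(\ref{first}).

The value $\mu_0/2$ is the analogue of the thermodynamic critical field of a
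Type I superconductor. It also occurs in the sum rule for a straight edge in
Ref.~\cite{lv}. Note that any further density--density interaction with a
nonnegative Fourier transform, such as the Coulomb interaction with a
neutralizing background, only increases $F$. Our lower bounds on $t_\pm$
therefore remain valid in its presence.

For $\gamma<1$ the same inequality proves the phase separation anticipated
in Ref.~\cite{typ}. Fix a mean density strictly between $0$ and $1$, so that
$H$ differs from $\Omega_{-\gamma}$ by a constant, and let $L$ be large. As a
trial state take a strip $\psi=f(x_1)$, $\A=(0,\A_2(x_1))$, with $f=1$ and
$\A_2=0$ inside, $f=0$ outside, two transition layers of unit width, and
$\A_2'=w$. The density fixes the width of the strip. Since $D\psi$ vanishes
outside the layers, $\Omega_{-\gamma}\le CL$. (Here and below $C$ denotes a
constant which may change from line to line.) Now
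$\nabla\rho\times{\bf j}=\rho Q$, so for $\Phi(\rho)=\min(\rho,1-\rho)$ we
have $\nabla\times(\Phi\,{\bf j}/\rho)=\Phi'Q-\Phi w$. Hence every
configuration whose energy does not exceed that of the strip obeys
\begin{equation}
 \int\min(\rho,|1-\rho|)^2\le\int\Phi w=\int\Phi'Q
 \le\int|D\psi|^2\le\frac{CL}{1-\gamma}.
\end{equation}
Outside an area of order $L$ its density is close to $0$ or to $1$. A vortex
lattice of fixed spacing, for which $\int|D\psi|^2$ is of order $L^2$, is
excluded.

We turn to the upper edge, for which we need the equations of motion.
Wherever $\rho>0$ define $\V$ by ${\bf j}=\rho\V^\perp$, with
$\V^\perp=(-V_2,V_1)$. The constraint and the density of $F$ are then
\begin{equation}
 \rho=1+\nabla\cdot\V,\qquad
 {\cal E}[\V]=\frac{|\nabla\rho|^2}{4\rho}+\rho|\V|^2+\gamma w^2 .
 \label{dens}
\end{equation}
We may thus replace $\V$ by $\V+\W$ freely, provided that $\rho$ stays
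positive. This keeps the phase of $\psi$, adds $\nabla\cdot\W$ to $\rho$ and
subtracts $\W^\perp$ from $\A$. In particular a configuration in the plane
with decaying $\V$ can be cut off far away and placed on a large torus, with
the same degree and an arbitrarily small change in $F$. Varying $\V$ gives
\begin{equation}
 \nabla^2f=f\left(|\V|^2+2\phi-2\gamma w\right),\qquad
 \nabla\phi=-\rho\V ,
 \label{eom}
\end{equation}
where $\phi$ is the statistical scalar potential, up to a constant and a
choice of units. On a solution the first variation is a divergence:
\begin{equation}
 {\cal E}'[\V]\,\W=\nabla\cdot
 \left(\frac{\nabla\rho}{2\rho}\,\nabla\cdot\W-2\phi\W\right).
 \label{var}
\end{equation}
We call a finite energy configuration in the plane a {\it localized solution}
if $\rho$ is continuous and not identically $1$, if it is a smooth solution
of Eq.~(\ref{eom}) where $\rho>0$, and if $w$, $\phi$ and their gradients
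tend to zero at infinity. It may contain any number of vortices and
antivortices and need have no symmetry.

The radial minimizers sought in Ref.~\cite{cw} exist and are of this kind.
For $\psi=f(r)e^{id\theta}$ with $d\ne0$ the field $\V$ is radial, with
\begin{equation}
 V=q(r)/r,\qquad q(r)=d-\int_0^r w(r')\,r'dr' .
 \label{radial}
\end{equation}
A minimizing sequence $f$ has a subsequence which converges on every disc,
weakly in $H^1$ and strongly in $L^4$. Then $q$ converges pointwise, and by
lower semicontinuity the limit attains $\epsilon_d$. It is continuous, even
at $r=0$, because $2|ff'|\le rf'^2+f^2/r$. Near infinity $f-1$ and $f'$ are
square integrable, and hence so are $V$ and $V'=-w-V/r$. Thus $f\to1$ and
$V\to0$, and cutting off $V$ shows that $t_\pm\le\epsilon_{\mp1}/2\pi$.
Define $\phi$ by the first of Eqs.~(\ref{eom}). Varying $q$ where $f>0$ gives
the second, so the solution is smooth there and $\phi'\to0$. Averaging the
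first equation against a bump function on $[r,r+1]$ now gives $\phi\to0$.
Then $f''+f'/r\to0$, and so $f'\to0$.

Our {\bf second result} is the following. {\it Let $\gamma<1$. For every
localized solution, of degree $d$ and energy $F$, there is a configuration of
degree $2d$ on a torus whose energy is strictly less than $2F$.} Hence no
localized solution attains either infimum in Eq.~(\ref{edges}). In particular
\begin{equation}
 t_+<\frac{\epsilon_d}{2\pi|d|}\qquad\mbox{for every }d<0,\quad\gamma<1 .
 \label{second}
\end{equation}
The proof has three steps. We find the form of the tail, we show that its
amplitude cannot vanish, and we compute the interaction of the solution with
its mirror image. Constants in this proof may depend on the solution.

For the first step set $\alpha=\sqrt{1+\gamma}$, $\beta=\sqrt{1-\gamma}$ and
$\kappa=\alpha+i\beta$. Then $|\kappa|^2=2$,
$\kappa^4=4\gamma\kappa^2-4$, and $\kappa^2$ is not real. We may therefore
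define a complex field $Z$ by
\begin{equation}
 \phi=\re Z,\qquad w=\re(\kappa^2Z).
\end{equation}
To linear order Eqs.~(\ref{dens}) and (\ref{eom}) give $\nabla^2\phi=w$ and
$\nabla^2w=4\gamma w-4\phi$. The full equations thus take the form
\begin{equation}
 (\kappa^2-\nabla^2)Z=S(Z,\nabla Z),
 \label{zeq}
\end{equation}
where $S$ is smooth for $\rho>0$ and vanishes to second order at the origin.
Let $\zeta(r)$ be a smooth cutoff which vanishes on a disc of radius at least
$1$ containing the set $\rho\le1/2$, and which equals $1$ outside a larger
disc. Put $\tilde Z=\zeta Z$, $\tilde S=(\kappa^2-\nabla^2)\tilde Z$ and
$Y=|\tilde Z|+|\nabla\tilde Z|$. As $\tilde Z$ is bounded,
$\tilde Z=G*\tilde S$ with $G=K_0(\kappa r)/2\pi$.

Take $\alpha'=9\alpha/10$ and let $\|\cdot\|$ be the supremum norm with
weight $\min(e^{\alpha'r},R)$. Both $G$ and $\nabla G$ are integrable against
$e^{\alpha'r}$. Also $|\tilde S|\le CY^2$ outside a disc, and $Y\to0$. Hence
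$\|Y\|\le C\|\tilde S\|\le C'+\frac12\|Y\|$ with constants independent of
$R$. Letting $R\to\infty$ we find $Y=O(e^{-\alpha'r})$ and
$\tilde S=O(e^{-2\alpha'r})$. Since $2\alpha'>\alpha$, the asymptotic form of
$K_0$ and dominated convergence give, uniformly in $\theta$,
\begin{equation}
 Z=\frac{e^{-\kappa r}}{\sqrt r}\,[c(\theta)+o(1)],\qquad
 \nabla Z=-\kappa\,\frac{e^{-\kappa r}}{\sqrt r}\,
 [c(\theta)\,\hat{\bf r}+o(1)],
 \label{tail}
\end{equation}
where $c(\theta)=(8\pi\kappa)^{-1/2}\int e^{\kappa\hat{\bf r}\cdot{\bf y}}
\tilde S({\bf y})\,d^2y$ is continuous. By interior elliptic estimates all
derivatives of $Z$ are $O(e^{-\alpha r})$.

The second step is to show that $c$ is not identically zero. We use a
weighted estimate of the kind introduced by Carleman and Kato \cite{kato}.
Suppose that $c\equiv0$. The angular Fourier coefficients $z_l(r)$ of
$\sqrt r\,\tilde Z$ and $s_l(r)$ of $\sqrt r\,\tilde S$ obey
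\begin{equation}
 -z_l''+\left(\kappa^2+\frac{l^2-1/4}{r^2}\right)z_l=s_l .
\end{equation}
Call a number $\tau\ge3\alpha/2$ admissible if $\tilde S=O(e^{-\tau'r})$ for
some $\tau'>\tau$. By the first step $3\alpha/2$ is admissible. The
homogeneous solutions $\sqrt rI_l(\kappa r)$ and $\sqrt rK_l(\kappa r)$ have
size $e^{\pm\alpha r}$, whereas $z_l=o(e^{-\alpha r})$. Variation of
constants from infinity therefore shows that $z_l$, $z_l'$ and $z_l''$ are
$O(e^{-\tau'r})$ for each $l$. Now put $\sigma=\tau+i\alpha\beta/\tau$ and
$v=e^{\sigma r}z_l$. The imaginary part of $\sigma$ is chosen to make
\begin{equation}
 E=\sigma^2-\kappa^2=(\tau^2-\alpha^2)(1+\beta^2/\tau^2)\ge5\tau^2/9
\end{equation}
real. We have $-v''+2\sigma v'-Ev+(l^2-\frac14)r^{-2}v=e^{\sigma r}s_l$.
Multiply by $r\bar v'$, take the real part and integrate. There are no
boundary terms, and we get
\begin{equation}
 \int dr\left[\left(2\tau r+\frac12\right)|v'|^2
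 +\frac12\left(E+\frac{l^2-1/4}{r^2}\right)|v|^2\right]
 \le\int dr\left[\tau r|v'|^2+\frac r{4\tau}e^{2\tau r}|s_l|^2\right].
\end{equation}
On the support of $v$ we have $1/4r^2\le\tau^2/9$. Also
$e^{\sigma r}z_l'=v'-\sigma v$ and $|\sigma|^2\le2\tau^2$. Summing over $l$
we obtain
\begin{equation}
 \int e^{2\tau r}Y^2\,d^2x\le C\int r\,e^{2\tau r}|\tilde S|^2\,d^2x ,
 \label{carl}
\end{equation}
with $C$ independent of $\tau$ and of the cutoff.

The right side of Eq.~(\ref{carl}) is finite, so interior estimates give
$Y=O(e^{-\tau r})$ and $\tilde S=O(e^{-2\tau r})$. By iteration every
$\tau\ge3\alpha/2$ is admissible. Next move the cutoff to the annulus
$R-1<r<R$, with $R$ so large that $Cr|\tilde S|^2\le Y^2/2$ for $r>R$.
Equation~(\ref{carl}) becomes $\int_{r>R}e^{2\tau r}Y^2\le C'e^{2\tau R}$,
and letting $\tau\to\infty$ shows that $Z=0$ for $r>R$. By the unique
continuation theorem \cite{aron}, a function which locally obeys
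$|\nabla^2Z|\le C(|Z|+|\nabla Z|)$ on a connected open set, and which
vanishes on an open subset, vanishes throughout. So $\rho=1$ on the unbounded
component of the set $\rho>0$. As $\rho$ is continuous this component has no
boundary. Thus $\rho\equiv1$, which is a contradiction.

For the third step rotate the solution so that $c(0)\ne0$. Reflection in the
line $x_1=s$, combined with complex conjugation, preserves both $F$ and the
constraint. It acts on $\rho$ as a scalar and on $\V$ as a vector. Let $\V^*$
be the image of $\V$ and take $s$ large. In the half plane $P=\{x_1<s\}$
replace $\V$ by $\V+\W$, with $\W=\zeta\V^*$. In the other half plane use the
mirror image of this field. Near the line both equal $\V+\V^*$, so they join
smoothly. On the line $V_1+V_1^*=0$, so each half carries flux $2\pi d$ and
the degree is $2d$.

The energy of this pair is $F_s=2\int_P{\cal E}[\V+\W]$, while
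$F=\int_P({\cal E}[\V]+{\cal E}[\V^*])$. Let ${\cal E}_2$ be the quadratic
part of ${\cal E}$ about the uniform state, and let $r^*$ be the distance
from the image of the origin. In $P$ we have $r^*\ge\max(r,s)$ and
$r+r^*\ge2s$. Taylor's theorem gives
\begin{equation}
 {\cal E}[\V+\W]-{\cal E}[\V]-{\cal E}[\V^*]
 ={\cal E}'[\V]\,\W+\left({\cal E}_2[\W]-{\cal E}_2[\V^*]\right)
 +O\!\left(e^{-\alpha(r+2r^*)}\right).
\end{equation}
The second term is supported in the fixed disc where $\zeta\ne1$ and is
$O(e^{-4\alpha s})$. Since $r+2r^*\ge3s$, the third term integrates to
$O(e^{-5\alpha s/2})$. The first is given by Eq.~(\ref{var}), and on the line
$\nabla\cdot\W=-w$ and $W_1=\partial_1\phi/\rho$. Replacing $1/\rho$ by $1$
on the line makes a further error of the same order, so that
\begin{equation}
 F_s-2F=2\int_{x_1=s}
 \left(\tfrac12w\,\partial_1w-2\phi\,\partial_1\phi\right)dx_2
 +O\!\left(e^{-5\alpha s/2}\right).
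\end{equation}
Because $|\kappa|^4=4$, the terms in $Z\partial_1\bar Z$, which do not
oscillate, cancel exactly. The integrand is
$\re[(\kappa^4/4-1)Z\partial_1Z]$. Insert Eq.~(\ref{tail}) and set
$x_2=\sqrt s\,y$. Then $r-s\to y^2/2$ and $r-s\ge\min(y^2,|y|)/3$, so
dominated convergence reduces the integral to a Gaussian:
\begin{equation}
 F_s-2F=-2\sqrt{\frac\pi s}\;e^{-2\alpha s}\left\{\re\!\left[
 \sqrt\kappa\left(\frac{\kappa^4}4-1\right)c(0)^2\,e^{-2i\beta s}\right]
 +o(1)\right\}.
 \label{inter}
\end{equation}
Here $\kappa^4\ne4$, $c(0)\ne0$ and $\beta>0$. The right side is therefore
negative for arbitrarily large values of $s$. Fixing one such value and
placing the pair on a large torus finishes the proof.

Equation~(\ref{inter}) shows that the interaction of two antivortices changes
sign infinitely often, however close $\gamma<1$ is to $1$. With a contact
interaction the Type I--II liquid of Ref.~\cite{typ}, in which vortices
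attract while antivortices repel at all distances, therefore does not occur.
Since the period of the oscillation diverges as $\gamma\to1$, the binding may
be very weak there.

At strong coupling the single vortex estimate does much better. Our {\bf
third result} is that {\it there is a numerical constant $C$ such that for
all $\gamma\ge1$}
\begin{equation}
 \ln\gamma-C\le t_\pm\le\frac{\epsilon_{\mp1}}{2\pi}\le\ln\gamma+C .
 \label{third}
\end{equation}
The logarithm is the analogue of Abrikosov's law for the lower critical
field. For superconductors, rigorous bounds of this type are obtained by
growing and merging balls around the vortices \cite{ss}. We shall instead
average over all discs, as in the Fefferman--de la Llave decomposition of a
Coulomb energy \cite{fdl}. This makes the bound automatically uniform in $d$
and $L$. In this proof constants do not depend on $\gamma$. We may take
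$\gamma$ large, since $t_\pm\ge1$ and $\epsilon_d$ increases with $\gamma$.
Write $\xi=\gamma^{-1/2}$.

For the upper bound use Eq.~(\ref{radial}) with $d=\pm1$. Take $f=r/\xi$ for
$r<\xi$, so that $q(\xi)=d-\xi^2/4$. For $r>\xi$ take
$q=q(\xi)\Theta(\xi r)$, where $\Theta$ falls smoothly from $1$ to $0$ on
$[\frac12,1]$. Outside the core $w=O(\xi^2)$ and $\nabla w=O(\xi^3)$, and
both are supported on an area $O(\xi^{-2})$. Thus
$\int\rho V^2=2\pi\ln\gamma+O(1)$ and the other terms in $F$ are $O(1)$.

For the lower bound take any configuration with $d>0$. (For $d<0$ reverse the
sign of $\nabla\times{\bf u}+w$ in what follows.) Let
$\hat\rho=\max(\rho,1/4)$ and ${\bf u}={\bf j}/\hat\rho$. Then
\begin{equation}
 F\ge F_0+\int\left(\hat\rho|{\bf u}|^2+\frac\gamma2w^2\right),\qquad
 F_0=\int\left(|\nabla f|^2+\frac\gamma2w^2\right).
 \label{split}
\end{equation}
Extend ${\bf u}$ and $w$ periodically to the plane. Let $\chi_r$ be the
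characteristic function of a disc of radius $r$ and define
\begin{equation}
 N_r=\frac1{2\pi}\,\chi_r*(\nabla\times{\bf u}+w),\qquad
 M(r)=\frac1{\pi r^2}\int\max(N_r,0)\ \ge\ d ,
\end{equation}
where the integral is over the torus. By Stokes' theorem, for almost every
$x$ such that $f\ge1/2$ on the circle of radius $r$ about $x$, $N_r(x)$ is
the winding number of $\psi$ on that circle. It is then an integer.

Call $x$ bad if $f<1/2$ somewhere on the circle. In that case either
$f\le3/4$ on the whole circle or $f$ passes from $1/2$ to $3/4$ along it.
Either way $\oint(|w||\nabla f|+w^2/r)$ exceeds a positive constant.
Integrating over $x$ we see that for $r\ge\xi$ the bad set has area at most
\begin{equation}
 C\int\left(r|w||\nabla f|+w^2\right)\le Cr\xi F_0 .
 \label{bad}
\end{equation}
Let $T_r=\min(1,\max(N_r,0))$. Then $2T_rN_r-T_r^2\ge\max(N_r,0)$ unless
$0<N_r<1$. This can happen only on the bad set, where the inequality fails by
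at most $1/4$.

We now test the current against the function
\begin{equation}
 \varphi=\frac1\pi\int_{r_0}^{r_1}\frac{dr}{r^3}\,\chi_r*T_r,\qquad
 r_0=\Gamma\xi,\qquad r_1=\frac1{\Gamma\xi},
\end{equation}
where the constant $\Gamma\ge1$ will be fixed below. The Fourier transform of
$\chi_r$ is $2\pi rJ_1(kr)/k$, and $\int_0^\infty J_1(z)^2\,dz/z=1/2$. The
Schwarz inequality in $r$, applied to each Fourier mode, gives
$\int|\nabla\varphi|^2\le2\int_{r_0}^{r_1}r^{-3}dr\int T_r^2$. Together with
Eq.~(\ref{bad}) this yields
\begin{align}
 I\equiv\int\left[2\varphi\,(\nabla\times{\bf u}+w)-|\nabla\varphi|^2\right]
 &\ge2\int_{r_0}^{r_1}\frac{dr}{r^3}\int\left(2T_rN_r-T_r^2\right)\nonumber\\
 &\ge2\pi\int_{r_0}^{r_1}M\,\frac{dr}r-\frac C\Gamma F_0 .
 \label{ilow}
\end{align}
To bound $I$ from above, integrate by parts and use
$2|{\bf u}||\nabla\varphi|\le\hat\rho|{\bf u}|^2+|\nabla\varphi|^2/\hat\rho$
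and $1/\hat\rho\le1+4|w|$. With Eq.~(\ref{split}) we find
\begin{equation}
 I\le\int\left(\hat\rho|{\bf u}|^2+4|w||\nabla\varphi|^2+2|w\varphi|\right)
 \le F-F_0+16\xi^2\int\left(|\nabla\varphi|^4+\varphi^2\right).
 \label{iup}
\end{equation}
Both $\int T_r^2$ and $\int T_r^4$ are at most $\pi r^2M$. The masses of
$\chi_r$ and $\nabla\chi_r$ are $\pi r^2$ and $2\pi r$. Hence
$\|\nabla\varphi\|_4\le C\int M^{1/4}r^{-3/2}dr$ and
$\|\varphi\|_2\le C\int M^{1/2}dr$, and H\"older's inequality gives
\begin{equation}
 \xi^2\int\left(|\nabla\varphi|^4+\varphi^2\right)\le\frac C{\Gamma^2}
 \int_{r_0}^{r_1}M\left(\sqrt{\frac{r_0}r}+\frac r{r_1}\right)\frac{dr}r .
\end{equation}
Combining this with Eqs.~(\ref{ilow}) and (\ref{iup}),
\begin{equation}
 F\ge\left(1-\frac C\Gamma\right)F_0+\int_{r_0}^{r_1}M(r)\left[2\pi
 -\frac C{\Gamma^2}\left(\sqrt{\frac{r_0}r}+\frac r{r_1}\right)\right]
 \frac{dr}r .
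\end{equation}
Choose $\Gamma$, independently of $\gamma$, so that the coefficient of $F_0$
and the square bracket are both positive. Then $M\ge d$ gives
$F\ge2\pi d\,(\ln\gamma-C)$, and Eq.~(\ref{third}) follows.

So far the sample has been clean. Now add $-\int Uw$ to $\Omega_t$, where
$U(x)$ is an arbitrary bounded impurity potential in units of $\omega_c/2$.
Our {\bf fourth result} is that {\it for each $\gamma>0$ there are positive
constants $U_0$ and $C$, independent of $L$, with the following property. If
$\sup|U|\le U_0$, one configuration of degree zero, which does not depend on
$\mu$, is the unique ground state (up to gauge) throughout the range}
\begin{equation}
 -\min(1,\gamma)+C\sup|U|<t<1-C\sup|U| .
 \label{fourth}
\end{equation}
Its density is not uniform, but its filling fraction is exactly $1/n$.
(Stability against weak potentials has also been proved for the spectral gap
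of the quantum pseudopotential Hamiltonian \cite{oai}, which is a different
model.)

We first construct the state. The potential adds $fU$ to the right side of
the first of Eqs.~(\ref{eom}). With $f=e^y$, $\V=-\nabla\phi/f^2$ and
$\A=-\V^\perp$, this equation and the constraint become
\begin{align}
 (4\gamma-\nabla^2)y+2\phi&=-U+|\nabla y|^2-e^{-4y}|\nabla\phi|^2
   -2\gamma(e^{2y}-1-2y),\nonumber\\
 -2y-\nabla^2\phi&=-2\nabla y\cdot\nabla\phi+e^{4y}-e^{2y}-2y .
\end{align}
In Fourier space the left side has determinant $k^4+4\gamma k^2+4>0$. The
entries of its inverse are combinations of $(k^2+p^2)^{-1}$ and
$(k^2+p^2)^{-2}$ with $\re p>0$. These kernels and their gradients are
integrable on the plane. The inverse therefore maps bounded periodic
functions to bounded periodic functions with bounded gradient, with a norm
independent of $L$. Apart from $U$ the right side is of second order. For
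small $\sup|U|$ the contraction mapping theorem gives a solution in which
$y$, $\phi$ and their gradients are at most $C\sup|U|$. Denote its fields by
$f_U$, $\rho_U$, $\V_U$, $\A_U$ and $\phi_U$.

To compare it with an arbitrary configuration we factor it out, as Lassoued
and Mironescu \cite{lm} did for pinned Ginzburg--Landau vortices. Write
$\psi=f_Uu$, $\A=\A_U+\A'$, $D'=\nabla-i\A'$ and $w'=1-|u|^2$. Let ${\bf j}'$
and $Q'$ be formed from $u$ and $D'$. The constraint is
$\nabla\times\A'=\rho_Uw'$, and
\begin{equation}
 |D\psi|^2=\rho_U|D'u|^2+|u|^2\left(|\nabla f_U|^2+\rho_U|\V_U|^2\right)
 +f_U\nabla f_U\cdot\nabla|u|^2+2\rho_U\V_U^\perp\cdot{\bf j}' .
\end{equation}
Integrate the last two terms by parts and use the equations for $f_U$ and
$\phi_U$. The terms linear in $w'$ which contain $U$ or $\gamma$ cancel
against the potential energy, and the energy difference is
\begin{equation}
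 \Delta\Omega_t=\int\left[\rho_U|D'u|^2+\gamma\rho_U^2w'^2
 +(t+2\phi_U)\left(\nabla\times{\bf j}'+\rho_Uw'\right)\right].
\end{equation}
Since $\nabla\times{\bf j}'=Q'-|u|^2\rho_Uw'$, this equals
\begin{equation}
 \Delta\Omega_t=\int\left[\rho_U|D'u|^2+(t+2\phi_U)Q'
 +\rho_U\left(\gamma\rho_U+t+2\phi_U\right)w'^2\right].
\end{equation}
In the range (\ref{fourth}) we have
$-\min(1,\gamma)\rho_U<t+2\phi_U<\rho_U$ at every point. Hence
$\Delta\Omega_t>0$ unless $D'u=0$ and $|u|=1$, in which case $u$ is a gauge
transformation. This proves the fourth result.

Let us finally apply these results to the parameters of Ref.~\cite{cw}, for
which $\mu_0=0.010$ eV, $m=41000$ eV and $\lambda=0.00025\ {\rm eV}^{-1}$. As
Table~\ref{tab} shows, $\gamma<1$ in all three of the cases treated there.
The lower edge is thus exactly $0.005$ eV for each $n$, and no vortex
condensate forms below it. The negative thresholds which Curnoe and Weiss
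found for $n=5$ and $7$, and which they themselves considered unreasonable,
are never reached because the system empties first. On the upper side the
true edge lies strictly below the single antivortex threshold.

\vskip .4in
\centerline{\bf Summary}
\medskip

We have compared the uniform CSLG state with all Mean Field configurations,
on a torus of any size. It is the unique ground state at least for
$\mu_0-\frac12\min(\mu_0,\omega_c)<\mu<\mu_0+\frac12\omega_c$, and weak
impurities shrink this range only in proportion to their strength. For
$\gamma\le1$ the lower edge is exactly $\mu_0/2$, where the density jumps to
zero. For $\gamma<1$ every localized solution binds to its mirror image, so
neither edge is set by the energy of an isolated vortex, antivortex or
cluster. For $\gamma\ge1$ both edges lie at
$\mu_0\pm\frac12\omega_c(\ln\gamma+O(1))$, and the single vortex estimate is
correct to within a bounded multiple of $\omega_c$. We have not determined
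whether that estimate is exact for $\gamma>1$. Nor have we found the value of
$\mu_+$, or the state just above it, for $\gamma<1$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n$ & $\gamma$ & $\mu_-$ (Ref.~\cite{cw}) & $\mu_-$ (exact)
& $\mu_+$ (Ref.~\cite{cw}) & lower bound on $\mu_+$\\ \hline\hline
3 & 0.54 & $0.25$  & 0.5 & 3.5 & 1.9\\ \hline
5 & 0.33 & $-0.05$ & 0.5 & 5.0 & 2.5\\ \hline
7 & 0.23 & $-0.4$  & 0.5 & 6.5 & 3.1\\ \hline
\end{tabular}
\end{center}
\caption{Edges of the plateau in units of $10^{-2}$ eV. The third and fifth
columns quote the numerical single vortex estimates of Ref.~\cite{cw}. The
fourth and sixth follow from Eq.~(\ref{first}).\label{tab}}
\end{table}

\end{document}
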